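\documentclass[11pt, a4paper]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\pr{\noindent\textit{Proof} : }
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}

\begin{document}
\title{$R$-equivalence on the intersections of a quadric and a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a projective variety over a field $K$. The \emph{$R$-equivalence} on $X(K)$ is the equivalence relation generated by the pairs $(\varphi(0),\varphi(\infty))$, for all $K$-morphisms $\varphi:\P^1\rightarrow X$. We determine all the relations that it can induce on the constant points of a subvariety when $K=\C(t_1,\ldots,t_m)$, and we show that each of them already occurs on a smooth complete intersection of a quadric and a cubic. Apart from one obvious condition, the only constraint is computability. In particular, two points depending on a parameter can be $R$-equivalent for every algebraic value of the parameter and for no transcendental value.

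\par A smooth projective stably rational variety in characteristic $0$ has only one $R$-equivalence class \cite{CS}. Applied over all field extensions, this obstruction is strictly finer than the one given by the decomposition of the diagonal \cite{FL}. A smooth quadric has at most one class, and on a cubic the classes are governed by the chord and tangent law \cite{M}. The closest result to ours is due to Koll\'ar \cite{K}, who found smooth quartics over $\Q(t)$ with infinitely many classes.

\par The question behind this note is the one addressed in \cite{B}: how to pass from the general member of a family to a particular one. The Clemens--Griffiths obstruction used there vanishes on a closed subset of the parameter space. Finer invariants degenerate along countably many closed subsets, and one then needs a theorem to find a parameter over $\overline{\Q}$ outside all of them. Such theorems exist for the Picard number (\cite{A}, \cite{MP}). Our results show that there is none for $R$-equivalence, even on a fixed complex Fano hypersurface defined over $\Q$. We do not settle the corresponding question for rationality itself.

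\par The proof has two parts. We first encode the given relation in the orbits of a finitely generated group, using Matiyasevich's theorem, and turn these orbits into chains of lines on a singular variety $V$. We then put $V$ in a smooth variety which degenerates in such a way that a rational curve cannot leave $V$ at a rational point. The idea of this second step comes from \cite{K}. To carry it out with a quadric and a cubic we use an identity in the spirit of Nesterov's reduction of quartic optimization to cubic optimization on a sphere \cite{N}. Sums of squares with monomial coefficients, which we use for the complex hypersurface, are familiar from \cite{S}, \cite{H} and \cite{BBPZ}.

\medskip
\section*{The result}

Let $T$ be a variety over $\Q$. We call a subset of $T(\C)$ \emph{enumerable} if it is the union of a sequence of Zariski closed subsets, defined over $\Q$, whose equations can be listed by an algorithm.

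\begin{thm}
Let $S$ be a projective variety over $\Q$ and $\sim$ an equivalence relation on $S(\C)$. The following conditions are equivalent:

{\rm (i)} The graph of $\sim$ is enumerable, and any two points of a rational curve in $S_\C$ are equivalent.

{\rm (ii)} For some $m$ there is a smooth complete intersection $X$ of a quadric and a cubic over $\Q(t_1,\ldots,t_m)$, containing $S$, such that two points $a,b\in S(\C)$ are $R$-equivalent in $X(\C(t_1,\ldots,t_m))$ if and only if $a\sim b$.
\end{thm}

The implication (ii) $\Rightarrow$ (i) holds for any projective $X$, so nothing more can happen on other varieties. In (ii) the dimension of $X$ can be any large enough integer.

\par If $S$ is a curve of genus $\geq 1$, we may take the relation which identifies all algebraic points and nothing else. This gives:

\begin{cor}
Every smooth projective curve $S$ of genus $\geq 1$ over $\Q$ lies on a smooth complete intersection $X$ of a quadric and a cubic over some field $\Q(t_1,\ldots,t_m)$, in such a way that two distinct points of $S(\C)$ are $R$-equivalent in $X(\C(t_1,\ldots,t_m))$ if and only if both are algebraic.\qed
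\end{cor}

This phenomenon occurs also on a variety defined over $\Q$. In what follows $E$ is the elliptic curve $y^2=x^3+1$, with origin $o$; it has good reduction at $5$.

\begin{thm}
There exist a smooth Fano hypersurface $Y$ over $\Q$, an integer $m$, and an embedding of $E$ in $Y$ over the field $\Q(E^m)$, such that a point $a\in E(\C)$ is $R$-equivalent to $o$ in $Y(\C(E^m))$ if and only if $a$ is algebraic.
\end{thm}

We will use the specialization of $R$-equivalence (\cite{K}; see also \cite{FL}, Lemma 2.8):

\smallskip
\noindent$(*)$ \emph{Let $\mathcal{X}$ be a projective scheme over a discrete valuation ring. If two rational points of the generic fibre are $R$-equivalent, so are their reductions in the special fibre.}

\medskip
\par Let $\Lambda$ be $\Q$ or $\Z_{(5)}$. In the first two lemmas $k$ denotes an arbitrary algebraically closed field over $\Lambda$. If $A$ is a projective $\Lambda$-scheme and $L$ a closed subset of $A\times_\Lambda A$, we call the elements of $L(k)$ \emph{links}. Our first step is to turn links into lines.

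\begin{lem}
Let $A$ and $L$ be as above, and let $S$ be a closed subscheme of $A$. Let $\approx$ be the equivalence relation on $A(k)$ generated by the links and by the pairs of points lying on a rational curve of $S_k$. There is a projective $\Lambda$-scheme $V\supset S$ such that, for every $k$, two points $a,b\in S(k)$ are $R$-equivalent in $V(k)$ if and only if $a\approx b$.
\end{lem}

\pr Embed $A$ in $\P^n$, and let $\pi$ be the finite surjective morphism $E^n\rightarrow(\P^1)^n\rightarrow \mathrm{Sym}^n\P^1=\P^n$. Let $A'$ be the disjoint union of $\pi^{-1}(A)$ and $S$, and $p:A'\rightarrow A$ the natural surjection. All the rational curves of $A'_k$ lie in $S_k$. Let $L'\subset A'\times A'$ be the inverse image of the union of $L$ and the diagonal of $A$.

Embed $A'$ in $\P^r$, and place two copies $A'_1$, $A'_2$ of it in complementary subspaces of $\P^{2r+1}$. Write $a_1,a_2$ for the two copies of a point $a$. Let $V$ be the union of the lines $\langle a_1,b_2\rangle$ for $(a,b)\in L'$. It is closed, being the image of a $\P^1$-bundle over $L'$. Since $L'$ contains the diagonal, $V$ contains $A'_1$ and $A'_2$. We give it a scheme structure for which $S\subset A'_1$ is a subscheme.

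If $(a,b)\in L'(k)$, the lines $\langle a_1,b_2\rangle$ and $\langle b_1,b_2\rangle$ join $a_1$ to $b_1$. Hence points of $S(k)$ which are equivalent under $\approx$ are $R$-equivalent in $V(k)$.

For the converse, assign to a point $z$ of the line $\langle a_1,b_2\rangle$ the class $\kappa(z)$ of $p(a)\approx p(b)$. This is well defined, since $z$ determines at least one of $a$ and $b$. It suffices to show that $\kappa$ is constant along any morphism $\varphi:\P^1_k\rightarrow V_k$. This is clear if the image lies in $A'_1$ or $A'_2$. Otherwise the two linear projections of $\varphi$ extend to a morphism $(g,g'):\P^1_k\rightarrow L'_k$, and $\varphi(s)$ lies on $\langle g(s)_1,g'(s)_2\rangle$ for all $s$. Thus $\kappa(\varphi(s))$ is the class of $p(g(s))$. Since $g$ is constant or maps into $S_k$, this class does not depend on $s$.\qed

\medskip
\par A \emph{machine} over a $\Lambda$-scheme $U$ consists of a finite set of $U$-automorphisms of some $U\times\A^M$, a point $v\in\A^M(\Lambda)$, and a closed subset $Z\subset U\times \A^M$. It \emph{accepts} a point $b\in U(k)$ if $Z$ meets the orbit of $(b,v)$ under the group generated by these automorphisms.

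\begin{lem}
Let $S$ and $T$ be projective $\Lambda$-schemes, and $f,f':T\rightarrow S$ two morphisms. Let $U_1,\ldots,U_r$ be open subsets of $T$, each equipped with a machine. Call $b\in T(k)$ \emph{good} if it is accepted by the $i$-th machine whenever $b\in U_i$. There is a projective $\Lambda$-scheme $V\supset S$ such that, for every $k$, the relation induced on $S(k)$ by $R$-equivalence on $V(k)$ is generated by the rational curves of $S_k$ and the pairs $(f(b),f'(b))$ for $b$ good.
\end{lem}

\pr Let $M_i,v_i,Z_i$ be the data of the $i$-th machine. Let $A$ be the disjoint union of $S$, of $r+1$ copies $T_0,\ldots,T_r$ of $T$, and of the schemes $P_i=T\times\P^{M_i}$ for $1\leq i\leq r$. Write $b_i$ for the copy in $T_i$ of a point $b$ of $T$. Let $L$ be the closure of the set of the following pairs:
\begin{itemize}
\item $(f(b),b_0)$ and $(b_r,f'(b))$, for $b\in T$;
\item $(b_{i-1},b_i)$, for $b\notin U_i$;
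\item $(b_{i-1},(b,v_i))$, for $b\in U_i$;
\item $(z,g(z))$, for $z\in U_i\times\A^{M_i}$ and $g$ one of the automorphisms of the $i$-th machine;
\item $((b,w),b_i)$, for $(b,w)\in Z_i$.
\end{itemize}
Except for those of the first type, all links join points lying over the same point of $T$. Taking the closure adds no link with an end in $U_i\times\A^{M_i}$, because $Z_i$ is closed there and both $g$ and $g^{-1}$ are morphisms. For $b\in U_i$, the only point of $P_i$ linked to $b_{i-1}$ is $(b,v_i)$.

Therefore, for $b\in U_i(k)$, the points of $P_i$ that can be reached from $b_{i-1}$ by links over $b$ without passing through $b_i$ form exactly the orbit of $(b,v_i)$. One of them is linked to $b_i$ if and only if $b$ is accepted. It follows that $b_0$ and $b_r$ are connected by links over $b$ if and only if $b$ is good.

Between two consecutive visits to $S$, a chain of links stays over one point $b$ of $T$, and it enters and leaves through $b_0$ or $b_r$. So it either returns to its starting point, or joins $f(b)$ and $f'(b)$ with $b$ good. We conclude by Lemma 1.\qed

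\medskip
\par Let $e_{ij}(f)$ be the elementary $3\times 3$ matrices. We have $e_{ij}(f)e_{ij}(g)=e_{ij}(f+g)$, and $[e_{ij}(f),e_{jl}(g)]=e_{il}(fg)$ for $i,j,l$ distinct. So the group generated by the matrices $e_{ij}(1),e_{ij}(b_1),\ldots,e_{ij}(b_n)$ contains $e_{12}(f)$ for every $f\in\Z[b_1,\ldots,b_n]$.

\begin{lem}
Let $U$ be an affine variety over $\Q$, and $\Sigma\subset U(\C)$ an enumerable subset. There is a machine over $U$ which accepts a point of $U(\C)$ if and only if it lies in $\Sigma$.
\end{lem}

\pr Embed $U$ as a closed subvariety of $\A^n$, with coordinates $b_1,\ldots,b_n$. Every closed subset of $\A^n_\Q$ is the zero set of $n+1$ polynomials in $\Z[b]$, which can be computed from any set of equations. So $\Sigma$ is the union of the zero sets of a recursively enumerable list of systems $(f_0,\ldots,f_n)$.

Let $\Phi$ be the free group on the matrices $e_{ij}(1)$ and $e_{ij}(b_l)$, and $\rho:\Phi\rightarrow \mathrm{SL}_3(\Z[b])$ the natural homomorphism. Choose an injective homomorphism $\iota:\Phi\rightarrow\mathrm{SL}_2(\Z)$. Let $W$ be the set of those $(\gamma_0,\ldots,\gamma_n)\in\Phi^{n+1}$ for which the system $(\rho(\gamma_0)_{12},\ldots,\rho(\gamma_n)_{12})$ is in our list. Every system of the list is obtained in this way.

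The set $\iota(W)\subset \Z^{4(n+1)}$ is recursively enumerable. By Matiyasevich's theorem \cite{Ma}, there is an integer polynomial $D(h,y)$ such that $h\in\Z^{4(n+1)}$ belongs to $\iota(W)$ if and only if $D(h,y)=0$ for some $y\in\Z^e$.

Let $\A^M$ be the space of triples $(g,h,y)$, where $g=(g_0,\ldots,g_n)$ consists of $3\times 3$ matrices, $h=(h_0,\ldots,h_n)$ of $2\times2$ matrices, and $y\in\A^e$. The finitely generated group $\Phi^{n+1}\times\Z^e$ acts on $U\times\A^M$: on $g$ and $h$ by left multiplication through $\rho$ and $\iota$, and on $y$ by translation. Take $v=(1,1,0)$, and define $Z$ by
\[(g_0)_{12}=\ldots=(g_n)_{12}=D(h,y)=0\ .\]
A point $b$ is accepted if and only if the polynomials $\rho(\gamma_j)_{12}$ all vanish at $b$ for some $\gamma\in W$. This means that $b\in\Sigma$.\qed

\medskip
\par We now place an arbitrary variety in an intersection of a quadric and a cubic, without creating new equivalences between its points.

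\begin{lem}
Let $V$ be a reduced projective scheme over $\Q$. In every large enough dimension there is a smooth complete intersection $X$ of a quadric and a cubic, over some field $\Q(t_1,\ldots,t_m)$, which contains $V$ and is such that two points of $V(\C)$ are $R$-equivalent in $X(\C(t_1,\ldots,t_m))$ if and only if they are $R$-equivalent in $V(\C)$.
\end{lem}

\pr Let $u_0,\ldots,u_a$ be homogeneous coordinates for an embedding of $V$. For $d$ large, the image of $V$ under the Veronese embedding of degree $2d$ is cut out by quadrics in some $\P^N$. Let $\lambda_0,\ldots,\lambda_a$ be indeterminates, and take the hyperplane $\sum\lambda_iu_i^{2d}=0$ of $\P^N$ as hyperplane at infinity. In affine coordinates $x_1,\ldots,x_N$ over $\Q(\lambda)$, the affine part of $V$ is then defined by polynomials of degree $\leq 2$.

Let $\P$ be the projective space with affine coordinates $x_i$, $w_{ij}$ ($1\leq i\leq j\leq N$) and $z_1,\ldots,z_n$. Put $\eta_{ij}=w_{ij}-x_ix_j$. The equations $\eta_{ij}=z_l=0$ define a Veronese embedding of $\P^N$, and hence an embedding of $V$, in $\P$. The affine part of $V$ is now defined by the $\eta_{ij}$ together with finitely many polynomials $\ell_\alpha$ of degree $\leq 1$, among which are the $z_l$. With new indeterminates $\rho_i,\theta_i,c_\alpha$, put
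\[Q=\sum_i\rho_i\eta_{ii}\ ,\qquad C=\sum_{i<j}\theta_i\rho_i\rho_j\,(\eta_{ij}^2-\eta_{ii}\eta_{jj})+\sum_\alpha c_\alpha\ell_\alpha^2\ .\]
The terms of degree $4$ in $\eta_{ij}^2-\eta_{ii}\eta_{jj}$ cancel. So we can homogenize $Q$ to a quadratic form and $C$ to a cubic form. Let $X_0\subset\P$ be the scheme they define over $K_0=\C(\lambda,\rho,\theta,c)$. We claim:

\smallskip
(a) every $K_0$-point of $V$ lies at finite distance;

(b) every $K_0(s)$-point of $X_0$ at finite distance lies on $V$.

\smallskip
Let $v$ be a monomial valuation of $K_0(s)$, trivial on $\C$, whose values on the indeterminates are linearly independent real numbers, with $v(\theta_1)<v(\theta_2)<\ldots$\,. Let $\Gamma$ be its value group. The nonzero terms of a sum $\sum\lambda_iu_i^{2d}$ have distinct valuations modulo $2\Gamma$. This gives (a).

For (b), put $\sigma_i=\sum_{j\leq i}\rho_j\eta_{jj}$, so that $\sigma_0=0$. The equation $Q=0$ says that $\sigma_N=0$, hence $\sum_{j>i}\rho_j\eta_{jj}=-\sigma_i$. Therefore
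\[C=\Bigl(\sum_{i<j}\theta_i\rho_i\rho_j\eta_{ij}^2+\sum_{i<N}\theta_i\sigma_i^2+\sum_\alpha c_\alpha\ell_\alpha^2\Bigr)-\sum_{1<i<N}\theta_i\sigma_{i-1}\sigma_i\ .\]
Suppose that some term in the parentheses is nonzero. The nonzero ones have distinct valuations modulo $2\Gamma$, so exactly one of them has the minimal valuation $\mu$. Each nonzero term of the last sum satisfies
\[2v(\theta_i\sigma_{i-1}\sigma_i)>v(\theta_{i-1}\sigma_{i-1}^2)+v(\theta_i\sigma_i^2)\geq 2\mu\ .\]
Thus $v(C)=\mu$, which contradicts $C=0$. So all the $\eta_{ij}$ with $i<j$, the $\sigma_i$ and the $\ell_\alpha$ vanish. Then the $\eta_{ii}$ vanish too, and (b) follows.

Let $\varphi:\P^1\rightarrow X_0$ be a $K_0$-morphism which takes some $K_0$-point into $V$. By (a) the image of the generic point is at finite distance, and by (b) $\varphi$ maps into $V$. Hence two points of $V(\C)$ which are $R$-equivalent in $X_0(K_0)$ are $R$-equivalent in $V(K_0)$. Applying $(*)$ to one indeterminate at a time, we see that they are $R$-equivalent in $V(\C)$.

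It remains to smooth $X_0$. The scheme $V$ lies in the linear subspace $\Pi$ defined by $z_1=\ldots=z_n=0$, whose dimension does not depend on $n$. Take $n>\dim\Pi+1$, and put $Q_1=\sum z_lA_l$ and $C_1=\sum z_lB_l$, where the $A_l$ and $B_l$ are general linear and quadratic forms over $\Q$. Outside $\Pi$, the equations $Q_1=C_1=0$ define a smooth complete intersection by Bertini's theorem. Along $\Pi$ the Jacobian matrix reduces to the $2\times n$ matrix with rows $(A_l)$ and $(B_l)$. Its rank drops in codimension $n-1$, hence nowhere on $\Pi$. So the equations
\[(1-\tau)Q+\tau Q_1=(1-\tau)C+\tau C_1=0\]
define a smooth complete intersection for $\tau=1$. They therefore define a smooth complete intersection $X$ over $\Q(\lambda,\rho,\theta,c,\tau)$, which contains $V$.

If two points of $V(\C)$ are $R$-equivalent in $X(K_0(\tau))$, then by $(*)$ at $\tau=0$ they are $R$-equivalent in $X_0(K_0)$, and thus in $V(\C)$. The converse is clear.\qed

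\bigskip
\noindent\emph{Proof of Theorem $1$} :
Assume (i). Take $T=S\times S$, and let $f,f'$ be the two projections. Cover $T$ by affine open subsets $U_i$. By Lemma 3 there is a machine over $U_i$ which accepts exactly the pairs $(a,b)\in U_i(\C)$ with $a\sim b$. Lemma 2 then gives a projective scheme $V\supset S$, which we may take reduced, on which $R$-equivalence induces $\sim$. Lemma 4 gives (ii).

\smallskip
Conversely, let $X\supset S$ be any projective variety over $\Q(t)$, where $t=(t_1,\ldots,t_m)$, and let $\sim$ be the induced relation on $S(\C)$. Two points of a rational curve of $S_\C$ are clearly equivalent.

Let $\Sigma_d$ be the set of pairs joined in $X(\C(t))$ by a chain of at most $d$ morphisms $\P^1\rightarrow X$, each given by polynomials of degree $\leq d$ in $t$ and in the coordinates of $\P^1$. By elimination of quantifiers, $\Sigma_d$ is a constructible subset of $S\times S$ defined over $\Q$. It can be computed from $d$, and so can its Zariski closure. The graph of $\sim$ is the union of the $\Sigma_d$, so it suffices to check that it contains their closures.

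A point $(a,b)$ of the closure of $\Sigma_d$ is the reduction of a point of $S\times S$ over a discrete valuation ring $\mathcal{O}\supset\C$, with residue field $\C$, whose generic point lies in $\Sigma_d$. After a finite extension of $\mathcal{O}$, the corresponding chain is defined over $\mathrm{Frac}(\mathcal{O})(t)$. We apply $(*)$ to the localization of $\mathcal{O}[t]$ at the prime ideal generated by a uniformizer of $\mathcal{O}$, and get $a\sim b$.\qed

\bigskip
\noindent\emph{Proof of Theorem $2$} :
We first apply Lemma 2 over $\Z_{(5)}$, with $S=T=E$, $f$ the identity and $f'$ the constant map $o$. We use a single machine, over the open subset of $E$ where $x\neq0,\infty$. Its space $\A^M$ consists of the pairs $(g,h)$ of $3\times3$ matrices, and $v=(1,1)$. Its automorphisms multiply $g$ on the left by $e_{ij}(1)$ or $e_{ij}(x)$, or multiply $h$ on the left by $e_{ij}(1)$, $e_{ij}(x)$ or $e_{ij}(x^{-1})$. The subset $Z$ is defined by $1+xg_{12}+5h_{12}=0$. Thus a point is accepted if and only if its coordinate $x$ satisfies an equation
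\[1+xG(x)+5H(x)=0\ ,\qquad G\in\Z[x]\ ,\quad H\in\Z[x,x^{-1}]\ .\]

Every nonzero algebraic number satisfies such an equation. Indeed, let $\sum a_ix^i$ be its primitive minimal polynomial, and $j$ the smallest index with $5\nmid a_j$. It suffices to multiply this polynomial by $cx^{-j}$, where $c$ is an integer with $ca_j\equiv1 \pmod 5$. On the other hand, in characteristic $5$ no element transcendental over $\F_5$ satisfies such an equation. So we get a projective $\Z_{(5)}$-scheme $V\supset E$ with two properties:

\smallskip
(c) all the points of $E(\overline{\Q})$ are $R$-equivalent to $o$ in $V(\C)$;

(d) if $k$ is algebraically closed of characteristic $5$, a point of $E(k)$ not defined over $\overline{\F}_5$ is not $R$-equivalent to $o$ in $V(k)$.

\smallskip
Embed $V$ in $\P^r$, with coordinates $u_0,\ldots,u_r$, and choose $d\geq3$ such that $V$ is defined by forms of degree $d$. Let $m$ be a large even integer. Let $B\subset\P^{2m}$ be defined by $x_0y_j^2=x_j^3+x_0^3$ for $1\leq j\leq m$. Its affine part $x_0\neq0$ is an open subset of $E^m$; over any base field we denote its generic point by $\xi$.

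Embed $V\times B$ in $\P^N$ by the Segre map, with $N+1=(r+1)(2m+1)$, and view $\P^N$ as the subspace $z_0=\ldots=z_N=0$ of $\P^{2N+1}$. Then $V\times B$ is cut out over $\Z_{(5)}$ by forms $\delta_\alpha$ of degree $d$, whose number is bounded by a polynomial in $m$. For $m$ large we can therefore choose pairwise distinct subsets $I(\alpha,i)$ of $\{1,\ldots,m\}$, for all $\alpha$ and $0\leq i\leq r$. The expression
\[\sum_{i=0}^r u_i^m\,x_0^{m-\#I(\alpha,i)}\prod_{j\in I(\alpha,i)}x_j\]
has bidegree $(m,m)$, so it is induced by an integral form $c_\alpha$ of degree $m$ on $\P^{2N+1}$. Put $P=\sum c_\alpha\delta_\alpha^2$, and define $Y$ by
\[P+5\sum_{l=0}^N z_lG_l=0\ ,\]
where the $G_l$ are general integral forms of degree $m+2d-1$.

By Bertini's theorem $Y$ is smooth outside $\P^N$. Along $\P^N$, the derivatives with respect to the $z_l$ are $N+1$ general forms, which have no common zero. So $Y$ is smooth, and it is Fano because $m+2d\leq 2N+1$ for $m$ large. It contains $V\times B$, and we embed $E$ in it by $a\mapsto(a,\xi)$. By (c), the algebraic points of $E$ are $R$-equivalent to $o$ in $Y(\C(E^m))$.

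\smallskip
Suppose that a transcendental point $a\in E(\C)$ is $R$-equivalent to $o$. The point and the chain are defined over $k_1(E^m)$, for some finitely generated subfield $k_1$ of $\C$. Complete $x(a)$ to a transcendence basis of $k_1$, and extend the corresponding $5$-adic Gauss valuation to a discrete valuation of $k_1$. The reduction $\bar a$ of $a$ is not defined over $\overline{\F}_5$. The special fibre of $E^m$ defines an extension of this valuation to $k_1(E^m)$. Let $k$ be an algebraic closure of the residue field of $k_1$, and put $F=k(E^m)$. By $(*)$, the points $(\bar a,\xi)$ and $(o,\xi)$ are $R$-equivalent over $F$ on the hypersurface $P=0$.

Let $\varphi$ be an $F$-morphism from $\P^1$ to this hypersurface, with $\varphi(0)=(u,\xi)$ for some $u\in V(F)$. Suppose that the functions $\delta_\alpha\circ\varphi$ are not all zero. Let $\nu$ be the minimum of their orders at $s=0$, and $\varepsilon_\alpha\in F$ the coefficient of $s^\nu$ in $\delta_\alpha\circ\varphi$. The coefficient of $s^{2\nu}$ in $P\circ\varphi=0$ gives
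\[\sum_{\alpha,i}\ \bigl(u_i^{m/2}\varepsilon_\alpha\bigr)^2\prod_{j\in I(\alpha,i)}x_j=0\ ,\]
where not all the terms are zero. Since $x$ is a local coordinate on $E$ at $(0,1)$, the field $F$ embeds in $k((x_1))\ldots((x_m))$. There the nonzero terms have distinct valuations modulo $2\Z^m$, so their sum cannot vanish.

Hence $\varphi$ maps into $V\times B$. Its projection to $B$ passes through $\xi$, so it defines a rational map from $\P^1$ to $E^m$, which is constant. Thus $\varphi$ maps into $V\times\{\xi\}$. By induction the whole chain from $(\bar a,\xi)$ to $(o,\xi)$ lies in $V\times\{\xi\}$. This contradicts (d), applied to an algebraic closure of $F$.\qed

\bigskip

\begin{rem}
The Bloch--Beilinson conjectures predict that rational equivalence of zero-cycles distinguishes $\overline{\Q}$ from $\C$: on a K3 surface over $\overline{\Q}$ all algebraic points should be equivalent, while two very general points are not. Theorem 2 is an unconditional statement of this kind for $R$-equivalence on a Fano variety. It concerns one obstruction to rationality, and not rationality itself: the hypersurface $Y$ is not stably rational over $\C$. We do not know whether there is a smooth projective family whose fibres over $\overline{\Q}$ are all rational, but whose very general fibre is not.
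\end{rem}

\begin{thebibliography}{BBPZ}

\bibitem[A]{A} Y. Andr\'e: \emph{Pour une th\'eorie inconditionnelle des motifs}. Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[B]{B} A. Beauville: \emph{Non-rationality of the symmetric sextic Fano threefold}. Preprint, arXiv (2011).

\bibitem[BBPZ]{BBPZ} C. B\"ohning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang: \emph{Stable irrationality of quartic hypersurfaces}. Preprint arXiv:2611.15702.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc: \emph{La $R$-\'equivalence sur les tores}. Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 175--229.

\bibitem[FL]{FL} E. Fiammengo, M. L\"uders: \emph{Stably $\A^1$-connected varieties that are not $\A^1$-connected}. Preprint arXiv:2612.25123.

\bibitem[H]{H} J. Hotchkiss: \emph{The rationality problem for hypersurfaces of degree at least five}. Preprint arXiv:2610.10509.

\bibitem[K]{K} J. Koll\'ar: \emph{Specialization of zero cycles}. Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708.

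\bibitem[M]{M} Yu. Manin: \emph{Cubic forms}. Second edition, North-Holland (1986).

\bibitem[Ma]{Ma} Yu. Matiyasevich: \emph{Hilbert's tenth problem}. MIT Press (1993).

\bibitem[MP]{MP} D. Maulik, B. Poonen: \emph{N\'eron--Severi groups under specialization}. Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[N]{N} Yu. Nesterov: \emph{Random walk in a simplex and quadratic optimization over convex polytopes}. CORE Discussion Paper 2003/71.

\bibitem[S]{S} S. Schreieder: \emph{Stably irrational hypersurfaces of small slopes}. J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\end{thebibliography}

\end{document}
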